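\documentclass[a4paper,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\CG}{\mathrm{CG}}
\newcommand{\thf}{\mathrm{th}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\ext}{\mathrm{extra}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\kT}{k_BT}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Exact chemical potential of liquids and mixtures from force-based Adaptive Resolution Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact formula for the excess chemical potential, $\mu^{\ex}$, of each component of a liquid simulated with the Grand Canonical-like adaptive resolution method (GC-AdResS). The existing formula [Agarwal {\it et al.}, J. Chem. Phys. 141, 034102 (2014)] treats the non-conservative interpolation of forces at first order in the probability distribution. We obtain all orders from a linear least-squares fit of the force of changing representation by a gradient, at any density, composition, friction and width of the transition region. A fit with one-body functions returns the existing formula. A fit with $m$-body functions raises the order of the error in the interaction strength from $2$ to $2m$. For Brownian dynamics the squared error of the fit is measurable: it equals the residual minus the heat absorbed by the thermostat per unit time.
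\end{abstract}

\maketitle

\section{Introduction}

The chemical potential decides how a substance partitions between phases and solvents, and it is among the harder quantities to extract from a molecular simulation. Particle insertion \cite{widom} suffers from the rarity of cavities in dense liquids, while thermodynamic integration (TI) \cite{kirkwood} needs a series of dedicated runs. Adaptive Resolution Simulation (AdResS) \cite{adress}, in its Grand Canonical-like form \cite{fritsch,prx}, offers a third route. Agarwal {\it et al.} \cite{agarwal} expressed $\mu^{\ex}$ through the work done on a molecule that passes from the atomistic to the coarse-grained region, and obtained values within $2.5$~kJ/mol of TI for a range of liquids and mixtures. However, the interpolated forces have no potential, so the stationary distribution is not known. The derivation of Ref.~\cite{agarwal} therefore assumes a thin transition region and short-ranged correlations, and it controls the distribution only at first order, that is, at the level of the number density.

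Later work has mostly avoided this difficulty by changing the dynamics. If potentials are interpolated, the distribution is of Boltzmann form and the chemical potential follows from equilibrium statistical mechanics \cite{hadress,espanol,heidari}; the price is a drift force that violates Newton's third law. The two kinds of scheme were connected through a generalized Langevin equation in Ref.~\cite{kreis}. The current abrupt version of AdResS \cite{tracers} again switches forces. For it, Gholami {\it et al.} \cite{gholami} related the chemical potentials with and without thermodynamic force, one of which must be supplied by atomistic insertion, and Hille and Klein \cite{hille} derived an explicit expression for part of the thermodynamic force. In a different setting, Leli\`evre {\it et al.} \cite{lmm} pointed out that, under non-conservative forces, the bias that flattens a histogram is in general not a free energy, and bounded the discrepancy.

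In this work we determine the discrepancy for force-based AdResS exactly, without perturbation theory and without assumptions on the state of the transition region. The formula of Ref.~\cite{agarwal} becomes the first member of a hierarchy that ends in an identity. The tools are known: the projection of a force on gradients and its relation to dissipation \cite{maes,dechant}, force and score matching \cite{noid,hyvarinen}, and error estimation by duality \cite{becker}. To our knowledge the resulting formula, the hierarchy and its order of accuracy are new. Below we first fix the model and the quantity to be calculated.

\section{From GC-AdResS to its stationary distribution}

We consider $N$ point molecules, of one or several species, in a periodic box symmetric under $x\to-x$. The method has three ingredients:
\begin{itemize}
\item An atomistic slab (AT) and a coarse-grained slab (CG) are separated by two transition regions. One of these is called $\Delta$ and is always traversed from AT to CG. A smooth function $w(x)$ equals $0$ in CG, and equals $1$ in AT and up to one cut-off radius beyond it.
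\item With $w_i=w(x_i)$, the force on molecule $i$, of species $k(i)$, is
\begin{equation}
\vc F_i=\sum_{j\ne i}\big[w_iw_j\vc F^{\AT}_{ij}+(1-w_iw_j)\vc F^{\CG}_{ij}\big]-\nabla_iV,
\qquad V=\sum_iV_{k(i)}(x_i).
\label{force}
\end{equation}
The pair forces derive from smooth radial potentials $U^{\AT}_{ij}$, $U^{\CG}_{ij}$ of finite range; divergent cores are understood to be capped. The thermodynamic force $-V_k'$ is smooth and acts only in the transition regions. We do not require it to be converged.
\item A thermostat with friction $\gamma_i>0$ and white noise $\boldsymbol\xi_i$ acts on every molecule:
\begin{equation}
m_i\dot{\vc v}_i=\vc F_i-\gamma_i\vc v_i+\sqrt{2\gamma_i\kT}\,\boldsymbol\xi_i .
\label{dyn}
\end{equation}
We treat both Langevin dynamics ($m_i>0$) and Brownian dynamics ($m_i=0$). Masses and frictions depend only on the species.
\end{itemize}
As in Refs.~\cite{prx,agarwal}, we introduce the auxiliary potential $U=\sum_{i<j}[w_iw_jU^{\AT}_{ij}+(1-w_iw_j)U^{\CG}_{ij}]$. Then
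\begin{equation}
\vc F_i=-\nabla_i(U+V)+\vc F_{\rep,i},\qquad
\vc F_{\rep,i}=\nabla w(x_i)\sum_{j\ne i}w_j\,(U^{\AT}_{ij}-U^{\CG}_{ij}),
\label{split}
\end{equation}
where $\vc F_{\rep}$ is the force of changing representation.

There is a unique stationary state, and its configurational density $P$ is smooth and positive (Appendix~\ref{appA}). Brackets $\langle\cdot\rangle$ denote averages in this state, that is, over the force-based simulation itself. With $\beta=1/\kT$ we define $\psi_*$, up to a constant, by
\begin{equation}
P\propto e^{-\beta(U+V-\psi_*)} .
\label{psistar}
\end{equation}
This unknown many-body function contains the whole effect of the non-conservative coupling on the distribution of positions.

It remains to define the chemical potential of the simulated regions. Fix a species $k$, whose index we mostly omit. Choose two smooth non-negative weights $g_{\AT}(\vc r)$ and $g_{\CG}(\vc r)$ of unit integral, supported in AT and CG respectively; we call them probes. Let $u(\vc r)$ be the change of $U$ on inserting a molecule of species $k$ at $\vc r$. It is purely atomistic in the first probe and purely coarse-grained in the second. For $a=\AT,\CG$ put
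\[
B_a=\int g_a(\vc r)\,e^{-\beta u(\vc r)}d\vc r,\qquad
\hat\rho_a=\sum_{i:\,k(i)=k}g_a(\vc r_i),\qquad \rho_a=\langle\hat\rho_a\rangle ,
\]
and
\begin{equation}
e^{-\beta\mu^{\ex}_{\AT}}=\frac{\langle\hat\rho_{\CG}B_{\AT}\rangle}{\rho_{\CG}},\qquad
e^{-\beta\mu^{\ex}_{\CG}}=\frac{\langle\hat\rho_{\AT}B_{\CG}\rangle}{\rho_{\AT}} .
\label{widom}
\end{equation}
These are Widom's averages, with each configuration weighted by the density in the other probe. The weight ceases to fluctuate for large probes. If the two bulk regions are in equilibrium, which is the premise of GC-AdResS, Eq.~\eqref{widom} gives their thermodynamic excess chemical potentials up to the usual finite-size corrections. Our aim is to obtain $\mu^{\ex}_{\AT}$ without evaluating $B_{\AT}$.

\section{Calculation of Excess Chemical Potential}
\label{sec3}

At flat density the result of Ref.~\cite{agarwal} reads $\mu^{\ex}_{\AT}=\mu^{\ex}_{\CG}-\omega_{\thf}-\omega_{\rep}$, with
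\begin{equation}
\omega_{\thf}=-\int_\Delta V_k'\,dx,\qquad
\omega_{\rep}=\int_\Delta\langle F^x_{\rep}\rangle_{x,k}\,dx .
\label{old}
\end{equation}
Here $\langle\cdot\rangle_{x,k}$ is the average for a molecule of species $k$ located at $x$. The term $\omega_{\rep}$ stands in for the extra work $\omega_{\ext}$ caused by the non-conservative forces. Two definitions are needed to write down the true $\omega_{\ext}$.

The first is a fit. For vector fields on configuration space let $(\vc A,\vc B)=\langle\sum_i\gamma_i^{-1}\vc A_i\cdot\vc B_i\rangle$ and $\|\vc A\|^2=(\vc A,\vc A)$. For a smooth function $\psi$ of the positions, define the residual
\begin{equation}
\cR(\psi)=\|\vc F_{\rep}-\nabla\psi\|^2-2K(\psi),
\label{resid}
\end{equation}
where $K=0$ for Brownian dynamics, while for Langevin dynamics
\begin{equation}
K(\psi)=\Big\langle\sum_{i,j}\gamma_i^{-1}\big(m_i\vc v_i\vc v_j-\kT\,\delta_{ij}\vc 1\big):\nabla_i\nabla_j\psi\Big\rangle .
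\label{K}
\end{equation}
Thus $\cR$ is quadratic in $\psi$ and is an average over stored frames. All functions $\psi$ are taken symmetric under exchange of like molecules.

The second is a virtual transfer. Let molecule $1$ be of species $k$, and let $Y$ denote the other positions. We move the molecule from its position $\vc r$ in the AT probe to a point $\vc r'$ of the CG probe, with the distribution
\begin{equation}
\pi(\vc r,\vc r',Y)=Z^{-1}g_{\AT}(\vc r)\,g_{\CG}(\vc r')\,P(\vc r,Y)\,e^{-\beta u(\vc r'|Y)} .
\label{pi}
\end{equation}
Sampling $\pi$ requires coarse-grained insertion energies only. We write $\delta\psi=\psi(\vc r',Y)-\psi(\vc r,Y)$ and
\begin{equation}
\omega[\psi]=\kT\ln\big\langle e^{\beta\,\delta\psi}\big\rangle_\pi .
\label{omega}
\end{equation}
The results of this work are the following.

\medskip\noindent
{\bf (i) Exact formula.} The minimizer of $\cR$ is unique up to a constant and equals $\psi_*$. For every species,
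\begin{equation}
\boxed{\;\mu^{\ex}_{\AT}=\mu^{\ex}_{\CG}-\omega_{\thf}-\omega_{\ext}+\kT\ln\frac{\rho_{\CG}}{\rho_{\AT}},
\qquad \omega_{\ext}=\omega[\psi_*].\;}
\label{main}
\end{equation}

\medskip\noindent
{\bf (ii) Hierarchy.} Let $\cV_m$ consist of the sums of functions of at most $m$ positions. Let $\psi_m$ minimize $\cR$ in $\cV_m$, and put $\omega^{(m)}=\omega[\psi_m]$. Then $\omega^{(N)}=\omega_{\ext}$. For Brownian dynamics $\omega^{(1)}=\omega_{\rep}$. The same holds for Langevin dynamics if the density is flat and the kinetic temperature along $x$ equals $T$ in the probes.

\medskip\noindent
{\bf (iii) Error bound.} Let $\cV$ be one of the $\cV_m$ or any finite-dimensional space of smooth functions, and let $\psi_\cV$ minimize $\cR$ in $\cV$. Then
\begin{equation}
\big|\omega_{\ext}-\omega[\psi_\cV]\big|^2\le r_\cV\,E_\cV,\qquad E_\cV=\|\nabla(\psi_*-\psi_\cV)\|^2 ,
\label{bound}
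\end{equation}
where $r_\cV$, defined in Eq.~\eqref{r}, is a second squared approximation error. For Brownian dynamics $E_\cV$ is measurable without knowledge of $\psi_*$:
\begin{equation}
E_\cV=\cR(\psi_\cV)-\dot Q,
\label{heat}
\end{equation}
where $\dot Q$ is the mean heat absorbed by the thermostat per unit time.

\medskip\noindent
{\bf (iv) Order of accuracy.} Multiply $U^{\AT}$, $U^{\CG}$ and $V$ by $\eta$. For both dynamics, at fixed $N$, box and $w$,
\begin{equation}
\omega^{(m)}-\omega_{\ext}=O(\eta^{2m})\qquad(\eta\to0).
\label{order}
\end{equation}

\medskip
Statements (i)--(iii) are derived in the next section and (iv) in Appendix~\ref{appB}. The abrupt coupling to tracers is treated in Appendix~\ref{appC}.

\section{Analytic Derivation of $\omega_{\ext}$}
\label{sec4}

We begin with the characterization of $\psi_*$. Let $\phi$ be a smooth function of the positions. For Langevin dynamics, the mean time derivative of $\phi+\sum_i(m_i/\gamma_i)\vc v_i\cdot\nabla_i\phi$ vanishes in the stationary state. By Eq.~\eqref{dyn}, the friction term cancels $\dot\phi=\sum_i\vc v_i\cdot\nabla_i\phi$. There is no It\^o term, because the function is linear in the velocities. What remains is
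\[
(\vc F,\nabla\phi)+\Big\langle\sum_{i,j}\frac{m_i}{\gamma_i}\,\vc v_i\vc v_j:\nabla_i\nabla_j\phi\Big\rangle=0 .
\]
With Eq.~\eqref{K} this becomes
\begin{equation}
(\vc F,\nabla\phi)+\kT\Big\langle\sum_i\gamma_i^{-1}\nabla_i^2\phi\Big\rangle+K(\phi)=0 .
\label{stat}
\end{equation}
For Brownian dynamics, Eq.~\eqref{stat} with $K=0$ is the stationary Smoluchowski equation. An integration by parts turns the middle term into $-(\kT\,\nabla\ln P,\nabla\phi)$. Moreover, Eqs.~\eqref{split} and \eqref{psistar} give
\begin{equation}
\vc F-\kT\,\nabla\ln P=\vc F_{\rep}-\nabla\psi_* .
\label{flux}
\end{equation}
Hence, for every $\phi$,
\begin{equation}
(\nabla\psi_*,\nabla\phi)=(\vc F_{\rep},\nabla\phi)+K(\phi).
\label{weak}
\end{equation}
Expanding Eq.~\eqref{resid} around $\psi_*$, the linear term vanishes by Eq.~\eqref{weak}, and
\begin{equation}
\cR(\psi)=\cR(\psi_*)+\|\nabla(\psi-\psi_*)\|^2 .
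\label{pyth}
\end{equation}
Since $P>0$, this proves the first part of (i). It also shows that $\psi_\cV$ is the orthogonal projection of $\psi_*$ on $\cV$.

Next we consider the reverse transfer, with distribution
\begin{equation}
\pi'(\vc r,\vc r',Y)=Z'^{-1}g_{\AT}(\vc r)\,g_{\CG}(\vc r')\,P(\vc r',Y)\,e^{-\beta u(\vc r|Y)} .
\label{piprime}
\end{equation}
A molecule in one probe does not interact with a molecule inserted in the other. If $N_k$ is the number of molecules of species $k$, Eq.~\eqref{widom} therefore gives
\[
N_kZ=\rho_{\AT}\,e^{-\beta\mu^{\ex}_{\CG}},\qquad N_kZ'=\rho_{\CG}\,e^{-\beta\mu^{\ex}_{\AT}} .
\]
In the transfer, $U$ changes by $u(\vc r'|Y)-u(\vc r|Y)$ and $V$ changes by $-\omega_{\thf}$. By Eq.~\eqref{psistar},
\begin{equation}
Z'\pi'=Z\pi\,e^{\beta(\omega_{\thf}+\delta\psi_*)} .
\label{ratio}
\end{equation}
Integration gives $Z'/Z=e^{\beta(\omega_{\thf}+\omega[\psi_*])}$, which is Eq.~\eqref{main}.

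For (ii), the case $m=N$ is immediate. For $m=1$, uniqueness and the symmetries of the box imply $\psi_1=\sum_i\varphi_{k(i)}(x_i)$ with even functions $\varphi_k$. Let $\rho_k(x)$ be the density profile. Let $\tau_k(x)=\langle m v_x^2\rangle_{x,k}-\kT$ for Langevin dynamics and $\tau_k=0$ for Brownian dynamics. The condition for a minimum in $\cV_1$ says that
\[
\rho_k\varphi_k'-\rho_k\langle F^x_{\rep}\rangle_{x,k}+(\rho_k\tau_k)'
\]
is independent of $x$. This expression is odd, so it vanishes. If $\tau_k=0$, or if $\rho_k$ is constant, we obtain
\[
\delta\psi_1=\omega_{\rep}-\tau_k(x')+\tau_k(x),
\]
and (ii) follows. The formula of Ref.~\cite{agarwal} thus amounts to fitting $\vc F_{\rep}$ by a one-body force.

For (iii), put $\chi=\psi_*-\psi_\cV$, and let $\pi_\cV\propto\pi\,e^{\beta\delta\psi_\cV}$ be normalized. By Eq.~\eqref{ratio}, $\pi'\propto\pi_\cV\,e^{\beta\delta\chi}$, so that
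\begin{equation}
\omega_{\ext}-\omega[\psi_\cV]=\kT\ln\langle e^{\beta\delta\chi}\rangle_{\pi_\cV}
=-\kT\ln\langle e^{-\beta\delta\chi}\rangle_{\pi'} .
\label{diff}
\end{equation}
Jensen's inequality yields
\begin{equation}
\langle\delta\chi\rangle_{\pi_\cV}\le\omega_{\ext}-\omega[\psi_\cV]\le\langle\delta\chi\rangle_{\pi'} .
\label{jensen}
\end{equation}
For $\nu=\pi_\cV$ or $\pi'$, let $z_\nu$ be the symmetric solution of
\begin{equation}
(\nabla z_\nu,\nabla\phi)=\langle\delta\phi\rangle_\nu\qquad\text{for all symmetric }\phi .
\label{dual}
\end{equation}
This is a Poisson equation with a smooth source of zero mean. In electrical language, $z_\nu$ is the voltage produced by a unit current of molecules between the probes, and $\|\nabla z_\nu\|^2$ is the resistance. Since $\nabla\chi$ is orthogonal to $\nabla\zeta$ for every $\zeta\in\cV$,
\begin{equation}
\langle\delta\chi\rangle_\nu=\big(\nabla(z_\nu-\zeta),\nabla\chi\big).
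\label{product}
\end{equation}
The Cauchy--Schwarz inequality and Eq.~\eqref{jensen} now give Eq.~\eqref{bound}, with
\begin{equation}
r_\cV=\max_{\nu=\pi_\cV,\pi'}\ \min_{\zeta\in\cV}\|\nabla(z_\nu-\zeta)\|^2 .
\label{r}
\end{equation}
This is the part of the resistance that the trial space fails to represent.

Finally, in Brownian dynamics the mean local velocity is $\bar{\vc v}_i=\gamma_i^{-1}(\vc F_i-\kT\,\nabla_i\ln P)$, and the heat rate is $\dot Q=\langle\sum_i\vc F_i\cdot\bar{\vc v}_i\rangle$ \cite{seifert}. By Eq.~\eqref{flux}, $\dot Q=(\vc F,\vc F_{\rep}-\nabla\psi_*)$. By Eq.~\eqref{weak}, the second factor is orthogonal to all gradients, so any gradient may be subtracted from the first. Therefore
\begin{equation}
\dot Q=\|\vc F_{\rep}-\nabla\psi_*\|^2=\cR(\psi_*),
\label{Q}
\end{equation}
which is the stationary case of the variational formula for dissipation in Refs.~\cite{maes,dechant}. Equations~\eqref{pyth} and \eqref{Q} prove Eq.~\eqref{heat}. If instead we replace the first factor by $\vc F_{\rep}$ and integrate by parts, we obtain the heat as a static average over the transition regions:
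\begin{equation}
\dot Q=(\vc F_{\rep},\vc F)+\kT\Big\langle\sum_i\gamma_i^{-1}\nabla_i\cdot\vc F_{\rep,i}\Big\rangle .
\label{Qstatic}
\end{equation}

\section{Results and Discussion}
\label{sec5}

One might expect the terms beyond $m=1$ to matter only for narrow transition regions. The following solvable mixture shows that they can survive in the thermodynamic limit with an infinitely wide one.

A single solute at $\vc r_0$ is immersed in $\rho L^3$ solvent molecules in a cube of side $L$. The solvent molecules do not interact with each other. They interact with the solute through a potential $\Phi(r)$ at atomistic resolution, and not at all at coarse-grained resolution. We use Brownian dynamics in the limit where the friction of the solute is much larger than that of the solvent. The model is then the averaged one \cite{ps}: the solvent is stationary at fixed $\vc r_0$, and the solute moves under the resulting mean force $\mathcal F(x_0)$. The thermodynamic force $-\mathcal F$ makes the density of the solute exactly flat; none is applied to the solvent.

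In this model $\mu^{\ex}_{\CG}=0$, and the solvent is uniform when the solute is in CG. As $L\to\infty$, Eq.~\eqref{widom} therefore gives the exact equilibrium value
\begin{equation}
\mu^{\ex}=\rho\,\kT\int(1-e^{-\beta\Phi})\,d\vc r .
\label{muex}
\end{equation}

Let $\vc r$ be measured from the solute, and put $\lambda(x)=w(x_0)w(x_0+x)$. We write the solvent density as $n=\rho\,e^{-\beta\lambda\Phi}f$. The stationarity condition $\nabla\cdot(\kT\,\nabla n+n\lambda\nabla\Phi)=0$ becomes
\begin{equation}
\nabla\cdot\big[e^{-\beta\lambda\Phi}\,(\kT\,\nabla f-f\,\Phi\,\lambda'\,\vc e_x)\big]=0 .
\label{feq}
\end{equation}
The solvent molecules are independent at fixed $\vc r_0$, so
\[
\psi_*=V(x_0)+\kT\sum_j\ln f(\vc r_j;\vc r_0)
\]
belongs to $\cV_2$. In the limit considered the fit proceeds in two steps, solvent first, and it finds this function. The solvent terms of $\cR$ give $\psi=\psi_*+a(\vc r_0)$, by Sec.~\ref{sec4} applied at fixed $\vc r_0$. The solute term then forces $a$ to be constant, because the solute component of Eq.~\eqref{flux} has zero mean at fixed $\vc r_0$. The two-body formula is thus exact for every $w$ and every solvent density.

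We now evaluate the one-body formula, $\mu^{(1)}=-\omega_{\thf}-\omega_{\rep}$. Using $\lambda\,\partial_x\Phi=\partial_x(\lambda\Phi)-\Phi\lambda'$ and integrating by parts,
\begin{align}
\mathcal F&=\int n\,\lambda\,\partial_x\Phi
=\rho\,\kT\int(e^{-\beta\lambda\Phi}-1)\,\partial_xf-\int n\,\Phi\,\lambda' ,\label{meanF}\\
\langle F^x_{\rep}\rangle_{x_0}&=w'(x_0)\int n\,w(x_0+x)\,\Phi .\label{meanG}
\end{align}
Take $w(x)=W(x/L)$ with a fixed profile $W$, and let $L\to\infty$. The transition regions may occupy an arbitrarily small fraction of the box, as assumed in Ref.~\cite{agarwal}. At fixed $x_0/L$ we have $\lambda\to W^2$ and $L\lambda'\to WW'$ within the range of $\Phi$. In Appendix~\ref{appA} we show that $f\to1$ and $L\kT\,\nabla f\to WW'\nabla h$, where
\begin{equation}
\nabla\cdot\big[s\,(\nabla h-\Phi\,\vc e_x)\big]=0\ \text{ in }\mathbb R^3,\qquad s=e^{-\beta\lambda\Phi},\qquad \nabla h\in L^2,
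\label{cell}
\end{equation}
and $\lambda=W^2$ is now a constant. It follows that
\[
L\big(\mathcal F-\langle F^x_{\rep}\rangle_{x_0}\big)\to\rho\,WW'\Big[\int(s-1)\,\partial_xh-2\int s\,\Phi\Big].
\]
Across $\Delta$ we have $WW'\,d(x_0/L)=d\lambda/2$, with $\lambda$ running from $1$ to $0$. Since $\rho\int_0^1d\lambda\int s\,\Phi$ equals the expression in Eq.~\eqref{muex},
\begin{equation}
\mu^{(1)}-\mu^{\ex}\;\longrightarrow\;-\frac\rho2\int_0^1d\lambda\int(s-1)\,\partial_xh\;d\vc r ,
\label{bias}
\end{equation}
whatever the profile $W$.

The right-hand side is continuous under bounded pointwise convergence of $\Phi$ at fixed range. We may therefore evaluate it for a step of height $\varepsilon$ on a sphere of radius $b$ and volume $v$. Then $h=cx$ inside the sphere and $h=c\,b^3x/r^3$ outside. Continuity of the normal flux requires $s(c-\varepsilon)=-2c$ with $s=e^{-\beta\lambda\varepsilon}$, that is, $c=s\varepsilon/(s+2)$. Changing variable from $\lambda$ to $s$, and writing $s_1=e^{-\beta\varepsilon}$, we find
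\begin{equation}
\frac{\mu^{(1)}-\mu^{\ex}}{\rho v\,\kT}\;\longrightarrow\;\frac12\int_{s_1}^1\frac{1-s}{2+s}\,ds
=\frac32\ln\frac{3}{2+s_1}-\frac{1-s_1}{2}.
\label{closed}
\end{equation}

\begin{table}
\begin{tabular}{crrr}
\hline\hline
$\beta\varepsilon$ & \quad exact and $m=2$ & \quad $m=1$ & \quad relative error\\
\hline
$+\infty$ & $1.000$ & $1.108$ & $11\%$\\
$1$ & $0.632$ & $0.671$ & $6\%$\\
$-1$ & $-1.718$ & $-1.538$ & $10\%$\\
$-2$ & $-6.389$ & $-4.906$ & $23\%$\\
\hline\hline
\end{tabular}
\caption{Excess chemical potential of the solute in units of $\rho v\,\kT$, evaluated from Eqs.~\eqref{muex} and \eqref{closed}. The column $m=1$ is the formula of Ref.~\cite{agarwal} for an infinitely wide transition region.}
\label{table}
\end{table}

Table~\ref{table} lists some values. The error is positive for every $\varepsilon\neq0$. For weak interactions it is $\rho v\beta\varepsilon^2/12$, which is of the second order allowed by Eq.~\eqref{order}. For deep wells $\mu^{(1)}$ tends to one half of the true value. The identification $\omega_{\ext}=\omega_{\rep}$ for each species separately, made in Appendix~C of Ref.~\cite{agarwal}, is therefore not valid in general.

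The reason is visible in Eq.~\eqref{meanF}. The non-conservative force distorts the solvent around the solute by a relative amount of order $1/L$. The distortion disappears locally as the region widens, but the force it exerts acts over a length of order $L$. The pair term of the fit accounts for this work.

\section{Efficiency}

The correction needs no additional simulation. With a basis $\phi_1,\dots,\phi_p$ of $\cV$, the coefficients of $\psi_\cV=\sum_bc_b\phi_b$ solve
\begin{equation}
\sum_b(\nabla\phi_a,\nabla\phi_b)\,c_b=(\vc F_{\rep},\nabla\phi_a)+K(\phi_a).
\label{normal}
\end{equation}
All entries are static averages, and one linear system serves all species. A natural basis consists of splines in $x_i$, together with pair terms that depend on the mean $x$ coordinate of the pair, its distance and its angle with the $x$ axis. If the pair terms have finite range, the cost per frame is linear in $N$. If they also vanish whenever a molecule lies in a probe, and the one-body terms are constant there, then $\delta\psi_\cV$ is a constant. In that case $\omega[\psi_\cV]$ is simply the difference of the one-body term between the two probes.

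By Eq.~\eqref{order}, each additional body gains two orders in the interaction strength. In particular, the full pair fit is exact through third order. For Brownian dynamics, Eq.~\eqref{heat} tells us when to stop enlarging the basis: the residual decreases towards $\dot Q$, and reaches it only when the fit is exact. The same equation provides a test of the existing formula, for which
\begin{equation}
E_{\cV_1}=\sum_k\gamma_k^{-1}\int\rho_k(x)\,\mathrm{Var}_{x,k}(F^x_{\rep})\,d\vc r-\dot Q .
\end{equation}
The fluctuations of $\vc F_{\rep}$ are harmless to the extent that the thermostat dissipates them. Only the remainder can bias $\mu^{\ex}$.

\section{Current range of validity: a critical appraisal}

Equation~\eqref{main} is an identity for the insertion averages \eqref{widom} of the simulated system. To read them as equilibrium chemical potentials one still needs the bulk regions to be in equilibrium. We share this premise with Refs.~\cite{prx,agarwal} and have not proved it in general, although no such premise was needed in Sec.~\ref{sec5}.

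The constant in Eq.~\eqref{order} may depend on $N$ and on the box, and the estimate does not say how large $m$ must be for a dense liquid. Of the two factors in Eq.~\eqref{bound}, we can measure $E_\cV$, for Brownian dynamics, but not $r_\cV$. We have performed no simulations, so we do not assess the statistical cost of the fit, nor do we claim that the effect of Sec.~\ref{sec5} explains the deviations from TI reported in Ref.~\cite{agarwal}. Finally, Hamiltonian schemes \cite{hadress,heidari} need no correction of this kind. The present formula is meant for simulations in which forces are interpolated or switched.

\section{Conclusion}

A force-based AdResS simulation determines the excess chemical potential of each component exactly, although its transition region is out of equilibrium. The extra work follows from the potential that best fits the force of changing representation. The known formula is the one-body version of this fit. The $m$-body version has an error of order $2m$ in the interaction strength, and for Brownian dynamics the heat absorbed by the thermostat measures how far the fit is from convergence.

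\appendix

\section{Technical details of the stationary state}
\label{appA}

{\it Regularity of $P$.} For Brownian dynamics, existence, uniqueness, smoothness and positivity are standard for an elliptic equation on a torus. For Langevin dynamics the force is bounded, so every power of the kinetic energy is a Lyapunov function. Together with hypoellipticity and controllability, this gives a unique stationary state with a smooth density $\mathcal P$ and finite velocity moments \cite{ls}. The strong maximum principle \cite{bony} gives $\mathcal P>0$.

To see that the marginal $P$ is smooth, let $T_t$ be the force-free evolution and write
\[
\mathcal P=T_1\mathcal P-\int_0^1T_t\sum_im_i^{-1}\nabla_{\vc v_i}\cdot(\vc F_i\mathcal P)\,dt .
\]
The kernel of $T_t$ is Gaussian, with width of order $t^{1/2}$ in velocity and $t^{3/2}$ in position. Hence $T_t\nabla_{\vc v}$ gains $1/6$ of a position derivative in $L^1$ at the integrable cost $t^{-3/4}$. By iteration all position derivatives of $\mathcal P$ are integrable, and $P$ is smooth.

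{\it Regularity of $\psi_m$.} We drop the symmetry constraint, which the unique minimizer satisfies anyway. Suppose that $\xi$ lies in the closure of $\cV_m$ and that $(\nabla\xi,\nabla\phi)=(\vc A,\nabla\phi)$ for all $\phi\in\cV_m$. The space $\cV_m$ is invariant under translation of each coordinate, so difference quotients of $\xi$ are admissible test functions. The usual elliptic argument then gives, in Sobolev norms,
\begin{equation}
\|\nabla\xi\|_{H^q}\le C_q\|\vc A\|_{H^q}.
\label{elliptic}
\end{equation}
The constant depends on $P$ only through its minimum and its first $q$ derivatives. Taking $\vc A=\nabla\psi_*$ shows that $\psi_m$ is smooth.

{\it The limit in Sec.~\ref{sec5}.} Let $D$ be the support of $\Phi$ and $\bar f$ the mean of $f$ over the box. Constants $C$ are independent of $L$ and $x_0$. Multiplying Eq.~\eqref{feq} by $f$ and integrating gives
\[
\|\nabla f\|_{L^2}\le CL^{-1}\|f\|_{L^2(D)} .
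\]
The scale-invariant Sobolev inequality $\|f-\bar f\|_{L^6}\le C\|\nabla f\|_{L^2}$ gives $\|f\|_{L^2(D)}\le C(\bar f+\|\nabla f\|_{L^2})$. The normalization of $n$ gives $|\bar f-1|\le CL^{-3}\|f\|_{L^2(D)}$. For large $L$ these three inequalities imply
\[
\|\nabla f\|_{L^2}\le C/L,\qquad \|f-1\|_{L^2(D)}\le C/L .
\]
Every weak limit of $L\kT\,\nabla f$ is a square-integrable gradient that satisfies Eq.~\eqref{cell} with the source multiplied by $WW'$. The solution is unique by the Lax--Milgram lemma, so the limit is $WW'\nabla h$. Weak convergence suffices in Eq.~\eqref{meanF}. The same bounds show that $L\mathcal F$ and $L\langle F^x_{\rep}\rangle_{x_0}$ are uniformly bounded, so the integral across $\Delta$ converges by dominated convergence.

\section{Technical Aspects of the $m$-body Expansion}
\label{appB}

Here we prove Eq.~\eqref{order}. We call a power series in $\eta$ {\it graded} if its coefficient of order $n$ is a sum of functions of at most $n+1$ positions. We show that $\psi_*$ and $z=z_{\pi'}$ are graded, and then use Eq.~\eqref{product}. Throughout, $q>3N/2+1$, so that $H^q$ is an algebra of bounded functions, and $\mathcal L_0=\sum_i\gamma_i^{-1}\nabla_i^2$.

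Give each pair force and each one-body force its own coupling constant. The ratio $y$ of the stationary density to the force-free one satisfies $y=1+\mathcal Ty$, with $\mathcal T$ linear in the couplings. For Brownian dynamics
\[
\mathcal Ty=\beta\,\mathcal L_0^{-1}\sum_i\gamma_i^{-1}\nabla_i\cdot(\vc F_iy),
\]
which is bounded on $H^q$. For Langevin dynamics, $\mathcal T$ consists of multiplication by $\vc F$, a velocity divergence, and the inverse of the force-free Kramers operator. That inverse is bounded on functions of zero mean in $L^2$ with Maxwellian weight \cite{ls}. By the energy estimate and duality, so is its product with the velocity divergence. This product commutes with position derivatives, so $\mathcal T$ is bounded on functions with $q$ such derivatives. In both cases the Neumann series converges for small couplings, and $S=\ln P$ is analytic in them with values in $H^q$.

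A monomial in the couplings defines a graph on the molecules, with one-body couplings as loops. Set all other couplings to zero. The components of the graph then evolve independently, so $S$ is a sum over components, and molecules outside the graph are uniformly distributed. The coefficient of the monomial therefore vanishes unless the graph is connected, and it depends only on the molecules of the graph. A connected graph with at most $n$ edges has at most $n+1$ vertices. Setting all couplings equal to $\eta$, we conclude that $S$ is graded. By Eq.~\eqref{psistar}, so is $\psi_*$.

By Eq.~\eqref{piprime}, $\langle\delta\phi\rangle_{\pi'}=\langle\sigma\phi\rangle$, where $\sigma$ is the average, over the choice of molecule $1$ in species $k$, of
\[
\frac1{Z'}\Big[g_{\CG}(\vc r_1)B_{\AT}(Y)-g_{\AT}(\vc r_1)\,e^{-\beta u(\vc r_1|Y)}\int g_{\CG}(\vc r')\,e^{S(\vc r',Y)-S(\vc r_1,Y)}\,d\vc r'\Big].
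\]
In the difference $S(\vc r',Y)-S(\vc r_1,Y)$, all terms that do not contain molecule $1$ cancel. In this difference, as in $u$, a term of order $n$ thus involves at most $n$ molecules of $Y$. This property is preserved by products, exponentials and integration over the inserted position. Hence $\sigma$ is graded.

Equation~\eqref{dual} reads
\[
\mathcal L_0z=-\sigma-\sum_i\gamma_i^{-1}\nabla_iS\cdot\nabla_iz .
\]
Since $\nabla S=O(\eta)$, a Neumann series shows that $z$ is analytic in $\eta$. A product $\nabla_iA\cdot\nabla_iA'$ of an $(a+1)$-body and an $(a'+1)$-body term vanishes unless both contain molecule $i$, so it involves at most $a+a'+1$ molecules. Moreover, $\mathcal L_0^{-1}$ acts diagonally on Fourier modes and does not increase the number of molecules in a term. By induction on the order, $z$ is graded.

The Taylor polynomials $\tilde\psi$ and $\tilde z$ of degree $m-1$ of $\psi_*$ and $z$ therefore belong to $\cV_m$, and the remainders are $O(\eta^m)$ in $H^q$. Apply Eq.~\eqref{elliptic}, with $q-1$ in place of $q$, to $\xi=\psi_m-\tilde\psi$ and $\vc A=\nabla(\psi_*-\tilde\psi)$. It shows that $\chi=\psi_*-\psi_m$ is $O(\eta^m)$ in $H^q$, up to a constant, and so $\delta\chi=O(\eta^m)$ uniformly. Expanding the last member of Eq.~\eqref{diff}, and using Eq.~\eqref{product} with $\zeta=\tilde z$, we obtain
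\[
\omega_{\ext}-\omega^{(m)}=\big(\nabla(z-\tilde z),\nabla\chi\big)+O(\eta^{2m})=O(\eta^{2m}).
\]
All bounds are uniform when the unscaled $V$ and its derivatives stay bounded. Within this restriction, the thermodynamic force may be readjusted for each $\eta$.

\section{Extension of the derivation to other couplings and thermostats}
\label{appC}

The proof of (i) does not use the form of $\vc F_{\rep}$. For any other force field $\vc F$, keep a smooth auxiliary potential $U$ and define $\vc F_{\rep}=\vc F+\nabla(U+V)$. If $\vc F$ is smooth, the proof is unchanged. For Brownian dynamics it is enough that $\vc F$ be bounded and measurable, because $P$ is then positive, continuous and in $H^1$ \cite{bkrs}; the fit is taken over $H^1$. This covers the abrupt coupling to tracers with capped forces \cite{tracers}. There $U^{\CG}=0$, so $\mu^{\ex}_{\CG}=0$ and Eq.~\eqref{main} requires no insertion energy at all.

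For a local or momentum-conserving thermostat, Eq.~\eqref{stat} need not hold. Provided that $P$ is smooth and positive, an integration by parts in Eq.~\eqref{psistar} still gives
\[
(\nabla\psi_*,\nabla\phi)=\big(\nabla(U+V),\nabla\phi\big)-\kT\Big\langle\sum_i\gamma_i^{-1}\nabla_i^2\phi\Big\rangle
\]
for arbitrary positive weights $\gamma_i$. This is the score-matching identity \cite{hyvarinen}. With it as the right-hand side of Eq.~\eqref{normal}, the formula \eqref{main} and the bound \eqref{bound} remain valid, while the heat identity \eqref{heat} is lost.

\end{document}
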